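\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title[A short proof of exponential ergodicity]
{A short proof of exponential ergodicity for equations with stable noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Priola, Shirikyan, Xu and Zabczyk that parabolic equations with a bounded Lipschitz nonlinearity and cylindrical $\alpha$-stable noise, $0<\alpha<2$, mix exponentially fast in total variation. An explicit shift of the noise, repeated on dyadic time intervals, shows that two transition probabilities overlap by an amount depending only on the distance between their starting points. Exponential mixing follows by induction on time. Irreducibility, gradient estimates, compactness and Harris' theorem are not used. The argument also proves the companion theorem for finite-dimensional equations with H\"older drift. For $\alpha>1$ the constants depend on the nonlinearity only through its supremum norm. An example shows that this is impossible for $\alpha<1$.
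\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the long-time behaviour of the equation
\begin{equation}\label{e:main}
dX_t=[AX_t+F(X_t)]\,dt+dZ_t,\qquad X_0=x,
\end{equation}
in a real separable Hilbert space $H$. The operator $A$ generates an exponentially stable semigroup, the map $F$ is bounded, and the noise $Z$ is symmetric and $\alpha$-stable. Priola, Shirikyan, Xu and Zabczyk \cite[Theorems 2.7 and 2.8]{PSXZ} showed that the law of $X_t$ converges exponentially fast in total variation, however large $F$ is. Our aim is a simpler proof of this result.

Exponential mixing for small $F$, in a weaker metric, had been obtained in \cite{PXZ}. The paper \cite{PSXZ} gives two proofs of the general statement, one through Harris' theorem and one through hitting times of a coupled chain. Chojnowska-Michalik and Goldys \cite{CG} later found a third, which uses weak compactness of balls and needs less spatial regularity of the noise. In infinite dimensions all three combine a compactness argument with two theorems of Priola and Zabczyk \cite{PZ}: irreducibility and the strong Feller property. Much of the work lies in these theorems. The first rests on a support theorem in path space. The second rests on an analysis of infinite products of stable densities, the mild Kolmogorov equation and Galerkin approximation, and the corrected version of \cite{PZ} proves it for $\alpha\in(1,2)$.

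We replace these ingredients by one observation, valid for all $\alpha\in(0,2)$. Suppose that two solutions start at distance $r$. In time $h$, a shift of the noise can cancel the \emph{linear} part of their difference, at an entropy cost of order $r^2h^{-2\kappa}$ for a fixed $\kappa$. The shift ignores $F$, and so leaves an error of order $h\min\{1,r\}$. We correct this error in time $h/2$, the next one in time $h/4$, and so on. The total time and the total cost are finite. The resulting estimate involves the initial points only through their distance, and two solutions with the same noise come within a fixed distance in a deterministic time. This is why no recurrence argument is needed.

Several of the tools come from earlier work. Conditioning on the subordinator was used for gradient estimates by Zhang \cite{Zh}. F.-Y.~Wang and J.~Wang \cite{WW} combined it with coupling by change of measure \cite{ATW} to prove log-Harnack inequalities in the sense of \cite{RW}, when all coordinates share one subordinator. The work closest to ours in method is that of L.~Wang and Zhang \cite{WZ}, which allows one subordinator per coordinate. They regularize the subordinators and force the solutions to meet by a feedback drift, and their constants grow with the dimension. The dyadic repetition of an inexact shift is what lets us avoid the regularization, the feedback and the dependence on dimension. Chaining one-step entropy bounds is the theme of \cite{AC}, and weighing a short-time error against the smoothing of the noise is familiar from \cite{FP}. Our last step is a variant of the Doeblin--Harris argument; compare \cite{HM}.

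Section~\ref{s:res} contains the statements. Sections~\ref{s:est}--\ref{s:mix} give the complete proof in infinite dimensions, and Section~\ref{s:fin} adapts it to $\R^n$. Section~\ref{s:ex}, on which nothing else depends, is a counterexample concerning the constants.

\section{Main results}\label{s:res}

\subsection{Notation and assumptions}
We write $|\cdot|$ for the norm of $H$, $\{e_k\}$ for an orthonormal basis, and
$\|\mu_1-\mu_2\|_{\TV}=\sup_\Gamma|\mu_1(\Gamma)-\mu_2(\Gamma)|$, where $\Gamma$ runs over Borel sets. We put $M=\|F\|_0=\sup_x|F(x)|$.

\begin{assumption}\label{a:fin}
$[\dim H=n<\infty]$
\begin{itemize}
\item[(A1)] All eigenvalues of the matrix $A$ have negative real part.
\item[(A2)] $Z$ is a symmetric $\alpha$-stable L\'evy process, $1<\alpha<2$, which is non-degenerate: the support of its L\'evy measure $\Pi$ spans $\R^n$.
\item[(A3)] $F$ is bounded and H\"older continuous of some order $\eta\in(1-\alpha/2,1]$.
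\end{itemize}
\end{assumption}

\begin{assumption}\label{a:inf}
$[\dim H=\infty]$
\begin{itemize}
\item[(A1)] $Ae_k=-\gamma_ke_k$, where $0<\gamma_1\le\gamma_2\le\cdots$.
\item[(A2)] $Z_t=\sum_k\beta_kz_k(t)e_k$, where the $z_k$ are independent L\'evy processes with $\E e^{i\lambda z_k(t)}=e^{-t|\lambda|^\alpha}$, $0<\alpha<2$, and the numbers $\beta_k>0$ satisfy $\sum_k\beta_k^\alpha/\gamma_k<\infty$.
\item[(A3)] $F$ is bounded and has a finite Lipschitz constant $L$.
\item[(A4)] $\inf_k\beta_k\gamma_k^{\theta-1/\alpha}>0$ for some $\theta\in(0,1)$.
\end{itemize}
\end{assumption}

\begin{rem}
In \cite{PSXZ} it is also assumed that $\gamma_k\to\infty$ and that $\sum_k\beta_k^\alpha\gamma_k^{\alpha\e-1}<\infty$ for some $\e\in(0,1)$. The second condition was removed in \cite{CG}. We use neither.
\end{rem}

\subsection{A structural property of solutions}
Solutions are understood in the mild sense:
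\begin{equation}\label{e:mild}
X^x_t=e^{tA}x+\int_0^te^{(t-s)A}F(X^x_s)\,ds+Z_A(t),\qquad
Z_A(t)=\int_0^te^{(t-s)A}\,dZ_s .
\end{equation}
Under Assumption~\ref{a:inf}, $Z_A(t)\in H$ almost surely, by \eqref{e:ZA} below. For almost every path of the noise, Picard iteration for $X^x-Z_A$ then gives a unique solution, which is a measurable function of $x$ and of the noise. Under Assumption~\ref{a:fin} we recall from \cite{Pr} that $dX=b(X)\,dt+dZ$ has a pathwise unique strong solution whenever $b$ is bounded and $\eta$-H\"older. Truncating $Ax$ outside large balls extends this to \eqref{e:main}, whose drift grows at most linearly. In both cases uniqueness gives the Markov property. We denote the transition semigroup by $P_t$ and its dual by $P_t^*$.

The following estimate takes the place of irreducibility and the strong Feller property.

\begin{thm}\label{t:overlap}
Under either assumption, for every $R>0$ there is $\delta>0$ such that
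\[
\|P_1^*\delta_x-P_1^*\delta_y\|_{\TV}\le1-\delta\qquad\text{whenever }|x-y|\le R .
\]
\end{thm}

\subsection{Ergodic result in finite dimensions}

\begin{thm}\label{t:fin}
Under Assumption~\ref{a:fin}, equation \eqref{e:main} has a unique invariant probability measure $\mu$. For every $p\in(0,\alpha)$ there are $C,c>0$ such that
\begin{equation}\label{e:mix}
\|P_t^*\nu-\mu\|_{\TV}\le Ce^{-ct}\Big(1+\int_H|x|^p\,\nu(dx)\Big)
\end{equation}
for all $t\ge0$ and all probability measures $\nu$. The constants depend only on $p$, $A$, $\|F\|_0$ and the law of $Z$.
\end{thm}

\subsection{Ergodic result in infinite dimensions}
The main theorem is the following.

\begin{thm}\label{t:inf}
Under Assumption~\ref{a:inf}, equation \eqref{e:main} has a unique invariant probability measure $\mu$, and \eqref{e:mix} holds for every $p\in(0,\alpha)$. The constants $C$ and $c$ depend only on $p,\alpha,\theta,(\beta_k),(\gamma_k),\|F\|_0$ and, if $\alpha\le1$, on $L$.
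\end{thm}

\begin{rem}\label{r:const}
The list of parameters in \cite[Theorem 2.8]{PSXZ} does not include $L$, although the compactness arguments there do not track the dependence on $F$. For $\alpha>1$ we obtain constants depending only on that list. For $\alpha<1$ no such constants exist in general (Proposition~\ref{p:ex}), so further dependence on $F$ has to be allowed. For $\alpha=1$ we prove \eqref{e:mix}, but do not know whether the dependence on $L$ can be removed.
\end{rem}

\begin{ex}
Let $A$ be the Dirichlet Laplacian on a smooth bounded domain of $\R^d$, so that $\gamma_k\asymp k^{2/d}$, and let $\beta_k=\gamma_k^{1/\alpha-\theta}$. Theorem~\ref{t:inf} applies to every bounded Lipschitz $F$ as soon as $2\alpha\theta>d$; compare \cite[Example 2.9]{PSXZ}.
\end{ex}

\subsection{Three classical tools}\label{s:tools}
The proof of Theorem~\ref{t:inf} uses the following facts.

\smallskip
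\emph{Subordination} (see \cite[Section 30]{Sato}). We may take $z_k(t)=W_k(S_k(t))$, where the $W_k$ are standard Brownian motions, the $S_k$ are subordinators with $\E e^{-\lambda S_k(t)}=e^{-t(2\lambda)^{\alpha/2}}$, and all these processes are independent. Put $S=(S_k)$ and $\sigma=S_1(1)$. Then $\E\sigma^{p/2}<\infty$ for $0<p<\alpha$, and $\E\sigma^{-1}=\int_0^\infty e^{-(2\lambda)^{\alpha/2}}d\lambda<\infty$. For deterministic continuous $g_k\ge0$, comparing Laplace transforms gives
\begin{equation}\label{e:scale}
\sum_k\int_0^tg_k\,dS_k\ \overset{\rm law}{=}\
\Big(\sum_k\int_0^tg_k^{\alpha/2}\,ds\Big)^{2/\alpha}\sigma .
\end{equation}

\smallskip
\emph{The Cameron--Martin formula.} Let $u_k\in\R$ and $T_k\ge0$ be constants such that $Q=\sum_ku_k^2T_k<\infty$. Then the processes $W_k(s)+u_k(s\wedge T_k)$ are independent standard Brownian motions under the probability measure $\rho\,\PP$, where
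\begin{equation}\label{e:CM}
\rho=\exp\Big(-\sum_ku_kW_k(T_k)-Q/2\Big).
\end{equation}

\smallskip
\emph{Maximal coupling} (see \cite{Li}). Any two probability measures $\mu_1,\mu_2$ on $H$ are the laws of random variables $\xi,\xi'$ with $\PP(\xi\ne\xi')=\|\mu_1-\mu_2\|_{\TV}$.

\section{Estimates of solutions, $\dim H=\infty$}\label{s:est}

\begin{lem}\label{l:basic}
For $p\in(0,\alpha)$, $t\ge0$ and $x,y\in H$,
\begin{gather}
\E|X_t^x-e^{tA}x|^p\le C_p,\label{e:mom}\\
|X_t^x-X_t^y|\le e^{-\gamma_1t}|x-y|+2M(t\wedge\gamma_1^{-1})\quad\text{a.s.},\label{e:sync}
\end{gather}
where $C_p$ depends only on $p,\alpha,(\beta_k),(\gamma_k)$ and $M$.
\end{lem}

\begin{proof}
The integral of $F$ in \eqref{e:mild} has norm at most $M(t\wedge\gamma_1^{-1})$. This gives \eqref{e:sync} and reduces \eqref{e:mom} to a bound on $Z_A$. Given $S$, the $k$th coordinate of $Z_A(t)$ is a centred Gaussian variable of variance $\beta_k^2\int_0^te^{-2\gamma_k(t-s)}dS_k(s)$. By Jensen's inequality and \eqref{e:scale},
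\begin{equation}\label{e:ZA}
\E|Z_A(t)|^p\le\E\Big[\E\big(|Z_A(t)|^2\,\big|\,S\big)^{p/2}\Big]
\le\Big(\sum_k\frac{\beta_k^\alpha}{\alpha\gamma_k}\Big)^{p/\alpha}\E\sigma^{p/2},
\end{equation}
which is finite by (A2).
\end{proof}

The next lemma is the heart of the proof. Put $\kappa=\max\{\theta,1/\alpha\}$.

\begin{lem}\label{l:shift}
There is a constant $K$, independent of $F$, with the following property. For all $x,y\in H$ and $h\in(0,1]$ there is an $H$-valued random variable $Y$ such that
\begin{equation}\label{e:close}
|X_h^x-Y|\le h\min\{2M,\,Le^L|x-y|\}\quad\text{a.s.}
\end{equation}
and, for every bounded Borel function $g\ge1$,
\begin{equation}\label{e:cost}
\E\log g(Y)\le\log P_hg(y)+Kh^{-2\kappa}|x-y|^2 .
\end{equation}
\end{lem}

\begin{proof}
Write $x-y=\sum_ka_ke_k$ and set
\[
I_k(t)=\int_0^te^{\gamma_ks}\,dS_k(s),\qquad u_k=\frac{a_k}{\beta_kI_k(h)} .
\]
Let $(Y_t)_{t\le h}$ be the solution which starts at $y$ and is driven by $z_k+u_kS_k$ instead of $z_k$. We take $Y=Y_h$.

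\smallskip
\emph{Step 1. The distance.} The shift adds $\beta_ku_ke^{-\gamma_kt}I_k(t)$ to the $k$th coordinate of $Z_A(t)$. Hence
\[
X_t^x-Y_t=\sum_ke^{-\gamma_kt}\Big(1-\frac{I_k(t)}{I_k(h)}\Big)a_ke_k
+\int_0^te^{(t-s)A}\big(F(X_s^x)-F(Y_s)\big)\,ds .
\]
The sum has norm at most $|x-y|$, so $|X_t^x-Y_t|\le e^L|x-y|$ by Gronwall's lemma. At $t=h$ the sum vanishes, and \eqref{e:close} follows.

\smallskip
\emph{Step 2. The cost.} Since $\alpha\kappa\ge1$, the function $(e^v-1)/v^{\alpha\kappa}$ is bounded away from zero on $(0,\infty)$. Using (A4) and then $\kappa\ge\theta$, we find $c_1,c_2>0$, independent of $k$ and $h$, such that
\[
\beta_k^\alpha\int_0^he^{\alpha\gamma_ks/2}\,ds
=\frac{2\beta_k^\alpha}{\alpha\gamma_k}\big(e^{\alpha\gamma_kh/2}-1\big)
\ge c_1\gamma_k^{-\alpha\theta}(\gamma_kh)^{\alpha\kappa}\ge c_2h^{\alpha\kappa}.
\]
Let $Q=\sum_ku_k^2S_k(h)$. From $S_k(h)\le I_k(h)$ and \eqref{e:scale} we get
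\[
\E Q\le\sum_ka_k^2\,\E\frac1{\beta_k^2I_k(h)}\le 2Kh^{-2\kappa}|x-y|^2,
\qquad 2K:=c_2^{-2/\alpha}\,\E\sigma^{-1}.
\]
The $u_k$ depend only on $S$, so we can apply the Cameron--Martin formula conditionally on $S$, with $T_k=S_k(h)$. The density \eqref{e:CM} satisfies $\E[\rho\,g(Y)]=P_hg(y)$ and $\E\log\rho=-\E Q/2$. Thus \eqref{e:cost} follows from Jensen's inequality $\E\log[\rho\,g(Y)]\le\log\E[\rho\,g(Y)]$.
\end{proof}

\section{Proof of Theorem~\ref{t:overlap} by iteration, $\dim H=\infty$}\label{s:iter}

\emph{Step 1. A log-Harnack inequality.} Let $f\ge1$ be bounded and Lipschitz. For $j\ge0$ define
\begin{gather*}
h_j=2^{-j},\qquad r_0=R,\qquad r_{j+1}=h_{j+1}\min\{2M,\,Le^Lr_j\},\\
\Delta_j=\sup_{|x-y|\le r_j}\big(P_{h_j}\log f(x)-\log P_{h_j}f(y)\big).
\end{gather*}
If $|x-y|\le r_j$, Lemma~\ref{l:shift} with $h=h_{j+1}$ and $g=P_hf$ gives $|X^x_h-Y|\le r_{j+1}$ and
\begin{align*}
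P_{2h}\log f(x)=\E\,(P_h\log f)(X_h^x)&\le\E\log P_hf(Y)+\Delta_{j+1}\\
&\le\log P_{2h}f(y)+Kh^{-2\kappa}r_j^2+\Delta_{j+1}.
\end{align*}
Therefore $\Delta_j\le\Delta_{j+1}+K4^{\kappa(j+1)}r_j^2$. Since $P_t\log f\le\log P_tf$, inequality \eqref{e:sync} shows that $\Delta_j\le\operatorname{Lip}(\log f)\,(r_j+2Mh_j)$, and this bound tends to $0$. Summing over $j$, we obtain
\begin{equation}\label{e:LH}
P_1\log f(x)\le\log P_1f(y)+\Lambda\qquad\text{for }|x-y|\le R,
\end{equation}
with any $\Lambda\ge K\sum_{j\ge0}4^{\kappa(j+1)}r_j^2$. The series converges because $r_j\le R(Le^L)^j2^{-j(j+1)/2}$. If $\alpha>1$, then $\kappa<1$ and the bound $r_j\le2M2^{-j}$, $j\ge1$, is enough. In that case $\Lambda$ can be chosen independently of $L$.

\medskip
\emph{Step 2. Total variation.} Let $\varphi:H\to[0,1]$ be Lipschitz, and put $\lambda=2\Lambda+2$. Applying \eqref{e:LH} to $f=e^{\lambda\varphi}\le1+e^\lambda\varphi$, we get
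\[
\lambda P_1\varphi(x)\le e^\lambda P_1\varphi(y)+\Lambda .
\]
So either $P_1\varphi(y)\ge e^{-\lambda}$ or $P_1\varphi(x)\le1/2$. In both cases $P_1\varphi(x)-P_1\varphi(y)\le1-e^{-\lambda}$. This inequality passes to indicators of closed sets by monotone approximation, and to all Borel sets by regularity of measures. The theorem follows, with $\delta=e^{-\lambda}$.\qed

\section{Proof of Theorem~\ref{t:inf} by induction, $\dim H=\infty$}\label{s:mix}

\emph{Step 1. Choice of the rate.} Fix $p\in(0,\alpha)$, put $R=1+2M/\gamma_1$, and take $\delta$ from Theorem~\ref{t:overlap}. For $|x'-y'|\le R$, let $(\xi,\xi')$ be a maximal coupling of $P_1^*\delta_{x'}$ and $P_1^*\delta_{y'}$. Then $\PP(\xi=\xi')\ge\delta$ and
\[
|\xi-\xi'|\le R+|\xi-e^Ax'|+|\xi'-e^Ay'| .
\]
By \eqref{e:mom}, $\E(1+|\xi-\xi'|)^p\le B$ for some $B$ independent of $x'$ and $y'$. Choose $q\in(0,p]$ so small that $B^{q/p}-\delta\le e^{-\gamma_1q}$, and set $c=\gamma_1q$. By Jensen's inequality,
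\begin{equation}\label{e:contr}
\E\big[1_{\{\xi\ne\xi'\}}(1+|\xi-\xi'|)^q\big]
=\E(1+|\xi-\xi'|)^q-\PP(\xi=\xi')\le e^{-c}.
\end{equation}

\medskip
\emph{Step 2. The induction.} Let $\Gamma$ be a Borel set and $\psi_t=P_t1_\Gamma$. We prove, by induction on $\lceil t\rceil$, that
\begin{equation}\label{e:two}
|\psi_t(x)-\psi_t(y)|\le e^{c(1-t)}(1+|x-y|)^q\qquad\text{for all }x,y\in H .
\end{equation}
Put $s=\gamma_1^{-1}\log(1+|x-y|)$ and $\tau=t-s-1$, so that the right-hand side equals $e^{-c\tau}$. If $\tau\le0$, and in particular if $t\le1$, there is nothing to prove. Otherwise $0<\tau\le t-1$, so \eqref{e:two} is known at time $\tau$. Together with \eqref{e:contr}, it gives
\[
|\psi_{\tau+1}(x')-\psi_{\tau+1}(y')|\le\E|\psi_\tau(\xi)-\psi_\tau(\xi')|
\le e^{c(1-\tau)}e^{-c}=e^{-c\tau}
\]
whenever $|x'-y'|\le R$. By \eqref{e:sync} we have $|X_s^x-X_s^y|\le R$ almost surely. Hence
\[
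|\psi_t(x)-\psi_t(y)|\le\E|\psi_{\tau+1}(X_s^x)-\psi_{\tau+1}(X_s^y)|\le e^{-c\tau},
\]
which is \eqref{e:two}.

\medskip
\emph{Step 3. The invariant measure.} Taking $y=0$ in \eqref{e:two} and integrating in $x$, we get
\begin{equation}\label{e:nu}
\|P_t^*\nu-P_t^*\delta_0\|_{\TV}\le e^{c(1-t)}\int_H(1+|x|)^p\,\nu(dx).
\end{equation}
For $\nu=P_s^*\delta_0$ the integral is bounded uniformly in $s$, by \eqref{e:mom}. Thus $P_t^*\delta_0$ is Cauchy in total variation as $t\to\infty$, and its limit $\mu$ satisfies $\|P_t^*\delta_0-\mu\|_{\TV}\le Ce^{-ct}$. Combined with \eqref{e:nu}, this proves \eqref{e:mix}. The limit is invariant because each $P_s^*$ is continuous in total variation. If $\mu'$ is any invariant probability measure, then $\mu'(\Gamma)=\int\psi_t\,d\mu'\to\mu(\Gamma)$ by dominated convergence, so $\mu'=\mu$. Finally, $C$ and $c$ are determined by $p$, $\gamma_1$, $M$, $C_p$ and $\delta$, so they have the stated dependence.\qed

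\section{Proofs of Theorems~\ref{t:overlap} and~\ref{t:fin} when $\dim H<\infty$}\label{s:fin}

Passing to the equivalent norm $(\int_0^\infty|e^{tA}x|^2dt)^{1/2}$, we may assume that $\|e^{tA}\|\le e^{-\gamma_1t}$ for some $\gamma_1>0$. Each coordinate of $Z_A(t)$ is a symmetric $\alpha$-stable variable with scale at most $C(\int_0^\infty e^{-\alpha\gamma_1s}ds)^{1/\alpha}$, so Lemma~\ref{l:basic} holds. We shall prove Lemma~\ref{l:shift} with $\kappa=1/\alpha$ and with $2Mh$ on the right of \eqref{e:close}. Since $\kappa<1$, Sections~\ref{s:iter} and~\ref{s:mix} then apply word for word, with $r_{j+1}=2Mh_{j+1}$.

\medskip
\emph{Step 1. Gaussian factors in the jumps.} Let $g_1,g_2,\dots$ be independent standard normal variables. Independently of them, let $(t_j,v_j)$ be the points of a Poisson process on $(0,\infty)\times\R^n$ with intensity $dt\,\Pi(dv)/\E|g_1|^\alpha$. The measure $\Pi$ is symmetric and $\Pi(rD)=r^{-\alpha}\Pi(D)$ for $r>0$. Hence the points $(t_j,g_jv_j)$ form a Poisson process of intensity $dt\,\Pi(dv)$, and we may take them as the times and sizes of the jumps of $Z$.

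Choose $n$ linearly independent vectors in the support of $\Pi$. Surround them by disjoint open cones $\mathcal C_1,\dots,\mathcal C_n$, and pick $s_0\in(0,1]$. If the cones and $s_0$ are small enough, the matrices with columns $e^{-t_iA}v_i/|v_i|$, where $v_i\in\mathcal C_i$ and $0\le t_i\le s_0$, have uniformly bounded inverses. Before attaching the factors $g_j$, number the Poisson points so that, for $i\le n$, the point $(t_i,v_i)$ has the largest $|v|$ among those in $(0,s_0h]\times\mathcal C_i$. Then $\PP(|v_i|\le r)=\exp(-c_ihr^{-\alpha})$ with $c_i>0$, and so $\E|v_i|^{-2}\le Ch^{-2/\alpha}$.

\medskip
\emph{Step 2. The shift.} Define $u_1,\dots,u_n$ by $\sum_{i\le n}u_ie^{-t_iA}v_i=x-y$. By Step~1,
\[
\E\sum_{i\le n}u_i^2\le 2Kh^{-2/\alpha}|x-y|^2,
\]
where $K$ depends only on $A$ and $\Pi$. Replace $g_i$ by $g_i+u_i$ for $i\le n$. The $u_i$ depend only on the Poisson points. Therefore the new noise has the law of $Z$ under the equivalent measure $\rho\,\PP$, where $\rho=\exp(-\sum_{i\le n}(u_ig_i+u_i^2/2))$. Let $Y$ be the value at time $h$ of the solution that it drives from $y$. The shift adds $e^{hA}(x-y)$ to $Z_A(h)$, so $|X_h^x-Y|\le2Mh$ by \eqref{e:mild}. Jensen's inequality gives \eqref{e:cost} as before.\qed

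\section{Dependence of the constants on $F$ when $\alpha<1$}\label{s:ex}

This section serves only to justify Remark~\ref{r:const}. The drift constructed below stores one bit of information in several coordinates and restores it by majority vote.

\begin{prop}\label{p:ex}
Let $0<\alpha<1$. There are $A$, $Z$ and maps $F_m$, $m\ge1$, satisfying the hypotheses of \cite[Theorem 2.8]{PSXZ}, with $\|F_m\|_0$ independent of $m$, such that for no $p\in(0,\alpha)$ does \eqref{e:mix} hold with $C$ and $c$ independent of $m$.
\end{prop}

\begin{proof}
All constants below are independent of $m$, and $m$ is large.

\smallskip
\emph{Step 1. Two planar equations.} Fix smooth $2\pi$-periodic functions $b_\pm\ge0$ with $b_++b_-=1$, each vanishing on some interval. There are then smooth $2\pi$-periodic functions $B_\pm$ with $B_\pm'=1$ on the support of $b_\pm$. In $\C=\R^2$ consider
\[
dw=(f_\pm(w)-w)\,dt+d\zeta,\qquad
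f_\pm(w)=b_\pm(m\arg w)\frac{iw}{1+|w|},\qquad \zeta=z_1+iz_2 .
\]
The maps $f_\pm$ are Lipschitz and bounded by $1$. Sections~\ref{s:est}--\ref{s:mix} apply equally to finitely many modes. They give invariant measures $\mu_\pm$, whose moments of any order $p<\alpha$ are bounded in $m$ by \eqref{e:mom}. The generator of $\zeta$ is
\[
\mathcal Av(w)=c_\alpha\sum_{e\in\{1,i\}}\int_\R\big(v(w+ye)-v(w)\big)\frac{dy}{|y|^{1+\alpha}} .
\]
We use the identity $\int(\mathcal Av+\langle f_\pm(w)-w,\nabla v\rangle)\,d\mu_\pm=0$ for two $C^1$ functions $v$. Both have bounded gradient and are globally H\"older of some order less than $\alpha$, so the identity follows from It\^o's formula and stationarity. Set
\[
U(w)=\frac{|w|^2}{(1+|w|^2)(1+|w|)},\qquad U_\pm(w)=b_\pm(m\arg w)\,U(w).
\]

First let $v=B_\pm(m\arg w)|w|^2/(1+|w|^2)$. Then $|v|\le C$ and $|\nabla v|\le Cm$, whence $|\mathcal Av|\le Cm^\alpha$. Also $|\langle w,\nabla v\rangle|\le C$ and $\langle f_\pm,\nabla v\rangle=mU_\pm$. Therefore
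\begin{equation}\label{e:U1}
\int U_\pm\,d\mu_\pm\le Cm^{\alpha-1}.
\end{equation}

Next let $v=\ell^s$, where $\ell=(r^2+|w|^2)^{1/2}$, $r>0$ and $0<s<\alpha$. The triangle inequality gives $v(w+ye)\ge\big|\ell-|y|\big|^s$, and so
\[
\mathcal Av\ge4c_\alpha\,\ell^{s-\alpha}\int_0^\infty\big(|1-y|^s-1\big)\frac{dy}{y^{1+\alpha}} .
\]
The integral tends to $+\infty$ as $s\uparrow\alpha$; fix $s$ so that it is positive. Here $\langle f_\pm,\nabla v\rangle=0$ and $\langle w,\nabla v\rangle\le|w|^s$. Letting $r\to0$ in the identity, we get $\int|w|^{s-\alpha}d\mu_\pm\le C$. Since $1/U\le C(|w|^{-2}+|w|)$, there is $a\in(0,1)$ such that
\begin{equation}\label{e:U2}
\int U^{-a}\,d\mu_\pm\le C .
\end{equation}

\smallskip
\emph{Step 2. Telling them apart.} Put $D=U_--U_+$ and $\e_m=m^{(\alpha-1)/2}$. Since $\pm D=U-2U_\pm$, the bounds \eqref{e:U1} and \eqref{e:U2} give
\[
\mu_\pm(\pm D<2\e_m)\le\mu_\pm(U<4\e_m)+\mu_\pm(U_\pm>\e_m)\le C\e_m^a .
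\]
A stationary solution satisfies
\[
\sup_{t\le m^{-3}}|w_t-w_0|\le m^{-3}(1+|w_0|)+2\sup_{t\le m^{-3}}|\zeta_t| .
\]
By scaling, the right-hand side has $s$th moment at most $Cm^{-3s}$. So it exceeds $m^{-2}$ with probability at most $Cm^{-s}$. The function $D$ is $Cm$-Lipschitz, and $C/m\le\e_m$. Hence there is $a'>0$ such that, for every time interval $J$ of length $m^{-3}$,
\begin{equation}\label{e:bad}
\PP\big(\pm D(w_t)<\e_m\text{ for some }t\in J\big)\le Cm^{-a'} .
\end{equation}

\smallskip
\emph{Step 3. Majority vote.} Fix an integer $l>3/a'$ and put $N=2l-1$. Take $\gamma_k=1$ for $k\le2N$, $\gamma_k=2^k$ for $k>2N$, and $\beta_k=\gamma_k^{1/\alpha-1/2}$. The hypotheses of \cite{PSXZ} on $A$ and $Z$ hold with $\theta=1/2$ and $\e=1/4$. Group the first $2N$ coordinates of $x$ into $w^1,\dots,w^N\in\C$. Let $G(x)$ be the median of $D(w^1),\dots,D(w^N)$, which is a Lipschitz function, and let $F_\pm(x)=(f_\pm(w^1),\dots,f_\pm(w^N),0,\dots)$. Choose a Lipschitz function $\chi:\R\to[0,1]$ equal to $1$ on $[\e_m,\infty)$ and to $0$ on $(-\infty,-\e_m]$. Define
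\[
F_m=\chi(G)F_++(1-\chi(G))F_-+\lambda_me_{2N+1},
\]
with the constant $\lambda_m$ chosen so that $\|F_m\|_0=\sqrt N$.

Fix $t>0$ and a sign, and take $N$ independent stationary solutions of the corresponding planar equation. If $\pm G<\e_m$ at some time, then $\pm D(w^j)<\e_m$ at that time for at least $l$ indices $j$. By \eqref{e:bad}, this happens during $[0,t]$ with probability at most $\lceil tm^3\rceil\,2^N(Cm^{-a'})^l$, which tends to $0$. Outside this event, by pathwise uniqueness, these processes coincide on $[0,t]$ with the first $2N$ coordinates of a solution of \eqref{e:main} with drift $F_m$ and initial law $\nu_m^\pm=\mu_\pm^{\otimes N}\otimes\delta_0$. Thus $(P_t^*\nu_m^\pm)(\pm G\ge\e_m)\to1$, and
\[
\|P_t^*\nu_m^+-P_t^*\nu_m^-\|_{\TV}\to1\quad\text{as }m\to\infty,\qquad\text{for every }t>0 .
\]
The $p$th moments of $\nu_m^\pm$ are bounded in $m$, so \eqref{e:mix} cannot hold uniformly in $m$.
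\end{proof}

\end{document}
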